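\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Polynomial Reconstruction for Hypergraphs of Every Rank and Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

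\begin{document}
\maketitle

\begin{abstract}
We show that, for every $m\geq 3$ and every $n\geq m+2$, there are two connected $m$-uniform hypergraphs on $n$ vertices with the same vertex deck and different spectral radii. In particular, they have the same polynomial deck and different characteristic polynomials. Cooper and Okur proved this for $m=3$ and $n=2^a+1$, $a\geq3$, and left the higher ranks open. Neither of our bounds on $m$ and $n$ can be lowered. The main step is a construction of $3$-uniform hypergraphs in which a chain of triples, of arbitrary length, is attached to a configuration on the eight nonzero vectors of $\F_3^2$.
\end{abstract}

\section{Introduction}
The \textit{deck} of a graph or hypergraph $\cH$ is the multiset of isomorphism classes of its \textit{cards} $\cH-w$, where $\cH-w$ is obtained by removing the vertex $w$ and all edges containing it. The central question about decks goes back to Kelly and Ulam (\cite{kelly,ulam}).
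\begin{conj}[Kelly, Ulam]
Two graphs on three or more vertices that have the same deck are isomorphic.
\end{conj}
Tutte proved in \cite{tutte} that two such graphs have the same characteristic polynomial. The \textit{polynomial reconstruction problem} (\cite{gutman}) asks whether this conclusion already follows from equality of the \textit{polynomial decks}, the multisets of characteristic polynomials of the cards. For graphs this is open; see \cite{SciSta23} for a survey.

The conjecture fails for several other kinds of structure. Stockmeyer disproved it for tournaments in \cite{stockmeyer}. Kocay disproved it for uniform hypergraphs in \cite{kocay}, with pairs of rank $3$ on $2^a+1$ vertices, and Kocay and Lui found pairs of rank $3$ on $2^a+2^b$ vertices in \cite{kocaylui}. Further families of non-reconstructible hypergraphs appear in \cite{cls}. Some polynomial invariants survive this failure: Kim and Lee showed in \cite{kimlee} that the matching polynomial of a uniform hypergraph can be recovered from its induced subhypergraphs of a suitable size. The characteristic polynomial does not survive. Cooper and Okur proved in \cite{co} that the two members of Kocay's pair on $2^a+1$ vertices, $a\geq 3$, have different principal eigenvalues. They expected a similar result in higher ranks, but left it open.

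We settle the problem for all ranks $m\geq3$ and all numbers of vertices. Our main result, Theorem \ref{thm:main}, states that \textit{for all $m\geq 3$ and $n\geq m+2$ there are two connected hypergraphs of rank $m$ on $n$ vertices with the same deck and different principal eigenvalues}. As Figure \ref{fig1} shows, this is the whole range of $n>m\geq2$ in which such pairs can exist. In rank $3$ the result appears to be new even if the two hypergraphs are only required to be non-isomorphic, since the constructions of \cite{kocay,kocaylui} cover a set of orders of density zero.

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}\hline
 & From the deck & From the polynomial deck \\ \hline\hline
$m=2$, $n\geq 3$ & Yes (\cite{tutte}) & Open in general \\ \hline
$m\geq 3$, $n=m+1$ & Yes & Yes \\ \hline
$m\geq 3$, any $n\geq m+2$ & No (Theorem \ref{thm:main}) & No (Corollary \ref{cor:main}) \\ \hline
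\end{tabular}
\caption{\label{fig1}Can the characteristic polynomial of a hypergraph of rank $m$ on $n$ vertices always be recovered?}
\end{figure}

From \cite{co} we take the idea of working with Lagrangians, and of comparing two of them at the principal eigenvector of one. Our constructions follow the pattern of Cai, F\"urer and Immerman (\cite{cfi}): a structure admits local twists, and only the parity of their number affects its isomorphism class. We arrange that deleting any vertex hides a twist. Related parity arguments are used for set systems in \cite{cls}, and for graphs with many common cards in \cite{ivanov}, where a deletion hides a transposition. For $m\geq4$, and for five small orders in rank $3$, it is enough to twist along pairs of vertices or of vertex classes. For rank $3$ in general we use a chain of triples whose twists lie in the non-abelian group $\Sym(3)$, together with a configuration on eight vertices that detects only the sign of a permutation.

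\section{Preliminaries}
A hypergraph has \textit{rank} $m$ if all its edges have exactly $m$ vertices; there are no repeated edges. Two hypergraphs are \textit{hypomorphic} if they have the same deck. We use the name of a vertex also for the corresponding variable.

\begin{defn}
Let $\cH$ be a hypergraph of rank $m$. Its \textit{Lagrangian} is
$$\cH(\bx)=\sum_{e\in E(\cH)}\bx^e,\qquad\text{where }\ \bx^e=\prod_{w\in e}x_w ,$$
and we identify $\cH$ with this polynomial. A complex number $\lambda$ is an \textit{eigenvalue} of $\cH$ if the system
\begin{equation}
\label{eq:eigen}
\partial_w\cH(\bx)=\lambda x_w^{m-1}\qquad (w\in V(\cH))
\end{equation}
has a nonzero complex solution. The \textit{characteristic polynomial} of $\cH$ is the resultant of the forms $\lambda x_w^{m-1}-\partial_w\cH(\bx)$, and its roots are the eigenvalues (\cite{qi,cd}). The largest modulus of an eigenvalue is denoted by $\rho(\cH)$.
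\end{defn}

\begin{remark}
\label{rmk:PF}
We use the following form of the Perron--Frobenius Theorem (\cite[Section 3.1]{cd}; see also \cite{fgh}). If $\cH$ is connected, then
$$\rho(\cH)=\max_{\bx\geq 0,\ \bx\neq0}\ \frac{m\,\cH(\bx)}{\sum_w x_w^m},$$
and the maximum is attained at a strictly positive vector. Every strictly positive maximizer satisfies \eqref{eq:eigen} with $\lambda=\rho(\cH)$. We call such a vector a \textit{principal eigenvector}, and we call $\rho(\cH)$ the \textit{principal eigenvalue}, or spectral radius.
\end{remark}

\begin{lemma}
\label{lem:compare}
Let $\cH$ and $\cG$ be connected hypergraphs of rank $m$ on the same vertex set, with $\rho(\cG)\leq\rho(\cH)$. Let $\bv$ be a principal eigenvector of $\cH$. Then $\cH(\bv)\geq\cG(\bv)$. The inequality is strict if $\cH-\cG=\ell\, Q$, where $\ell$ is a nonzero linear form and $Q$ is a polynomial with $Q(\bv)\neq0$.
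\end{lemma}
\begin{proof}
We have $m\,\cG(\bv)\leq\rho(\cG)\sum v_w^m\leq\rho(\cH)\sum v_w^m=m\,\cH(\bv)$. If equality holds, then $\rho(\cG)=\rho(\cH)$ and $\bv$ is a principal eigenvector of $\cG$ as well. By \eqref{eq:eigen}, the gradient of $\cH-\cG$ then vanishes at $\bv$. Given a factorization as in the statement, equality also forces $\ell(\bv)=0$. So this gradient is $Q(\bv)\nabla\ell\neq0$, a contradiction.
\end{proof}

All of our hypomorphic pairs arise in the following way.

\begin{defn}
\label{def:twisted}
Let $\Sigma$ be a finite nonempty set with a map $\sgn:\Sigma\to\{\pm1\}$. A family $(\cH_\sigma)_{\sigma\in\Sigma}$ of connected hypergraphs of rank $m$ on a common vertex set is a \textit{twisted family} if:
\begin{enumerate}
\item[(T1)] $\cH_\sigma\cong\cH_{\sigma'}$ whenever $\sgn\sigma=\sgn\sigma'$;
\item[(T2)] for each vertex $w$ there is a sign-reversing bijection $\sigma\mapsto\sigma^w$ of $\Sigma$ with $\cH_\sigma-w\cong\cH_{\sigma^w}-w$ for all $\sigma$.
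\end{enumerate}
We write $\cH_+$ and $\cH_-$ for a member of positive and of negative sign, respectively.
\end{defn}

\begin{lemma}
\label{lem:deck}
In a twisted family, $\cH_+$ and $\cH_-$ are hypomorphic.
\end{lemma}
\begin{proof}
By (T2), each sign is taken $|\Sigma|/2$ times. By (T1), the cards of all positive members together form $|\Sigma|/2$ copies of the deck of $\cH_+$, and likewise for $\cH_-$. The map $(\sigma,w)\mapsto(\sigma^w,w)$ matches the two collections of cards.
\end{proof}

Both constructions below involve disjoint pairs of vertices $\{a_i,b_i\}$. For such a pair we always write
$$u_i=a_i+b_i,\qquad p_i=a_i-b_i,\qquad c_i=a_ib_i .$$

\begin{defn}
\label{def:system}
A \textit{signed form} is a multilinear form of degree $m$ whose nonzero coefficients are $\pm1$. For a signed form $P$, let $[P]$ be the sum of its monomials with coefficient $+1$, so that $[P]-[-P]=P$. Given signed forms $P_1,\ldots,P_{k+1}$, no two of which share a monomial, we obtain hypergraphs
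$$\cP_\sigma=\sum_{i=1}^{k+1}[\sigma_iP_i]\qquad\text{for }\sigma\in\{\pm1\}^{k+1},\qquad\text{and we put }\ \sgn\sigma=\prod_i\sigma_i .$$
We call $P_1,\ldots,P_{k+1}$ a \textit{parity system} if there are nonzero linear forms $\ell_1,\ldots,\ell_k$ such that:
\begin{enumerate}
\item[(P1)] $P_i=Q_i\ell_i$ for $i\leq k$, and $P_{k+1}=Q_{k+1}$, where each $Q_i$ is a product of variables and of forms $\ell_j$ with $j<i$;
\item[(P2)] for each $i\leq k$, some permutation of the vertices permutes $P_1,\ldots,P_{i-1}$, negates $P_i$ and one later form, and fixes the other later forms;
\item[(P3)] every variable divides some $P_i$;
\item[(P4)] every $\cP_\sigma$ is connected.
\end{enumerate}
\end{defn}

\begin{lemma}
\label{lem:system_twisted}
The hypergraphs $\cP_\sigma$ of a parity system form a twisted family.
\end{lemma}
\begin{proof}
Suppose that $\sigma_1=\cdots=\sigma_{i-1}=1$ and $\sigma_i=-1$, where $i\leq k$. The permutation in (P2) carries $\cP_\sigma$ to a member of the same sign whose first $i$ entries equal $1$. Repeating this, we get $\cP_\sigma\cong\cP_{(1,\ldots,1,\sgn\sigma)}$, which proves (T1). If $w$ divides $P_i$, then changing $\sigma_i$ does not change $\cP_\sigma-w$. So (P3) gives (T2).
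\end{proof}

\begin{lemma}
\label{lem:system_exists}
There is a parity system of rank $m$ on $n$ vertices if $m\geq4$ and $n\geq m+2$, and also if $m=3$ and $5\leq n\leq9$.
\end{lemma}
\begin{proof}
\textbf{Case 1:} $m\geq4$. Let $k=\lfloor(n-1)/2\rfloor\geq2$. Divide the vertices into pairs $B_i=\{a_i,b_i\}$, $1\leq i\leq k$, and one or two single vertices. Put $B_0=B_{k+1}=\emptyset$ and $p_0=p_{k+1}=1$. We choose sets $S_1,\ldots,S_{k+1}$ covering all vertices, such that $S_i$ is a union of pairs and single vertices, $S_i$ is disjoint from $B_{i-1}\cup B_i$, and
$$|S_1|=|S_{k+1}|=m-1,\qquad |S_i|=m-2\quad(2\leq i\leq k).$$
To see that this is possible, first require $B_k\subseteq S_1$ and $B_j\subseteq S_{j+2}$ for $1\leq j<k$. This covers the pairs and prescribes at most one pair in each set. Each $S_i$ can be completed to its required size, because that size is at least $2$, at least that many vertices lie outside $B_{i-1}\cup B_i$, and a single vertex is among them. A set of odd size contains exactly one single vertex, which we may choose freely. At least two sets have odd size: $S_1$ and $S_{k+1}$ if $m$ is even, and $S_2$ and $S_3$ if $m$ is odd, in which case $k\geq3$. So the single vertices can be covered too.

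Now set
$$P_i=\bx^{S_i}\,p_{i-1}\,p_i\quad(1\leq i\leq k+1),\qquad \ell_i=p_i\quad(1\leq i\leq k).$$
The pairs that meet a monomial of $P_i$ in exactly one vertex determine $i$, so no monomial is shared. Conditions (P1) and (P3) are clear, and the transposition $(a_i\,b_i)$ gives (P2). The edges of $[\pm P_i]$ all contain $S_i$. They cover $B_{i-1}\cup B_i$ when $2\leq i\leq k$, they meet $B_1$ when $i=1$, and they meet $B_k$ when $i=k+1$. This gives (P4).

\textbf{Case 2:} $m=3$. Take $\lfloor n/2\rfloor$ pairs, and one more vertex $z$ if $n$ is odd. With $r=u_1-u_2$ and $r'=u_3-u_4$, we use the following lists.
$$
\begin{array}{c|l}
n & P_1,\ldots,P_{k+1}\\ \hline
5 & c_2p_1,\quad c_1p_2,\quad zp_1p_2\\
6 & c_3p_1,\quad c_1p_2,\quad c_2p_3,\quad p_1p_2p_3\\
7 & c_2p_1,\quad c_1p_2,\quad p_1p_2p_3,\quad c_3r,\quad zp_3r\\
8 & c_2p_1,\quad c_1p_2,\quad p_1p_2p_3,\quad c_3p_4,\quad c_4r,\quad p_3p_4r\\
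9 & c_2p_1,\quad c_1p_2,\quad c_4p_3,\quad c_3p_4,\quad p_1p_2r',\quad p_3p_4r,\quad zrr'
\end{array}
$$
For $i\leq k$, let $\ell_i$ be the last factor of $P_i$. By inspection, no monomial is shared, and (P1) and (P3) hold. For (P2), use $(a_j\,b_j)$ if $\ell_i=p_j$, use $(a_1\,a_2)(b_1\,b_2)$ if $\ell_i=r$, and use $(a_3\,a_4)(b_3\,b_4)$ if $\ell_i=r'$. Finally, $[\pm P_{k+1}]$ alone is connected and covers all vertices, which gives (P4).
\end{proof}

We turn to rank $3$ and $n\geq10$. From now on, the indices $j,k,l$ lie in $\{1,2,3\}$, and $j\pm1$ is reduced modulo $3$ into this set.

\begin{defn}[The head]
\label{def:head}
Name the nonzero vectors of $\F_3^2$ by $a_0=(1,0)$, $a_j=(j,1)$, and $b_i=-a_i$. The lines through the origin are $L_i=\{0,a_i,b_i\}$, for $0\leq i\leq3$. A \textit{marking} $\mu$ selects, for each $i$, one of the two other affine lines parallel to $L_i$. Writing $\mu_i$ for the selected line, we define a hypergraph with $12$ edges:
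$$A_\mu=\sum_{i=0}^3c_i\sum_{w\in\mu_i}w .$$
The \textit{standard marking} $\mu^\circ$ is the one that gives $A=\sum_{i=0}^3c_is_i$, where
$$s_0=a_1+a_2+a_3,\qquad s_j=a_0+a_{j+1}+b_{j-1}.$$
Let $\sgn\mu=(-1)^{|\{i\,:\,\mu_i\neq\mu^\circ_i\}|}$. Finally, define three quadratic forms, each with eight monomials:
$$q_j=u_0u_j+u_ku_l\qquad\text{for }\{j,k,l\}=\{1,2,3\}.$$
\end{defn}

An element $g\in\GL_2(\F_3)$ permutes the markings, and $g(A_\mu)=A_{g\mu}$. It also permutes $u_0,\ldots,u_3$, so $g(q_j)=q_{\bar g(j)}$ for a permutation $\bar g\in\Sym(3)$.

\begin{lemma}
\label{lem:orbits}
Let $\GL_2(\F_3)$ act on the pairs $(\mu,\pi)$, where $\mu$ is a marking and $\pi\in\Sym(3)$, by $g(\mu,\pi)=(g\mu,\bar g\pi)$. There are exactly two orbits, and they are distinguished by $\sgn\mu\cdot\sgn\pi$.
\end{lemma}
\begin{proof}
The action preserves the number of lines in which two markings differ. Hence $\chi(g)=\sgn(g\mu)\sgn(\mu)$ is independent of $\mu$, and $\chi$ is a homomorphism. Both $\chi(g)$ and $\sgn\bar g$ are trivial on $\SL_2(\F_3)$, which is generated by elements of order $3$. The map $g(X,Y)=(-X,Y)$ has $\bar g=(1\,2)$, and it changes the marking
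$$\{Y=1\},\quad\{Y-X=1\},\quad\{Y+X=1\},\quad\{X=1\}$$
in its last line only. Thus $\chi(g)=\sgn\bar g$ on the whole group, and the action preserves $\sgn\mu\cdot\sgn\pi$.

There are $48$ pairs of each sign and the group has order $48$, so it remains to show that the action is free. Suppose that $g$ fixes $(\mu,\pi)$. Then $\bar g$ is trivial, so $g$ permutes the four lines $L_i$ either trivially or as a product of two disjoint transpositions. Only $\pm I$ fix all four lines, so $g^2=\pm I$. As $-I$ fixes no marking, we have $g^2=I$. Then $g$ is diagonalizable, so it fixes some $L_i$, and therefore all four. Hence $g=\pm I$, and so $g=I$.
\end{proof}

\begin{defn}[The chain]
\label{def:chain}
Given $n\geq10$, write $n=8+3N+t$ with $N\geq0$ and $t\in\{2,3,4\}$. The vertices are the eight vertices of the head, triples $\{x_{i,1},x_{i,2},x_{i,3}\}$ for $1\leq i\leq N$, and a \textit{tail} $\{y_1,\ldots,y_t\}$. Put $q_{0,j}=q_j$, and for $1\leq i\leq N$ put
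$$\ell_{i,j}=x_{i,j},\qquad q_{i,j}=x_{i,k}x_{i,l}\qquad\text{for }\{j,k,l\}=\{1,2,3\}.$$
On the tail we define linear forms $\ell_{N+1,j}$ and a cubic form $T$:
$$
\begin{array}{c|c|c}
t & (\ell_{N+1,1},\ \ell_{N+1,2},\ \ell_{N+1,3}) & T\\ \hline
2 & (y_1+y_2,\ y_1,\ 0) & 0\\
3 & (y_1+y_3,\ y_2,\ 0) & 0\\
4 & (y_1,\ y_2,\ 0) & y_1y_3y_4
\end{array}
$$
For $\sigma=(\mu,\pi_0,\ldots,\pi_N)$, where $\mu$ is a marking and $\pi_i\in\Sym(3)$, let
$$\cK_\sigma=A_\mu+\sum_{i=0}^N\sum_{j=1}^3q_{i,\pi_i(j)}\,\ell_{i+1,j}+T,\qquad\sgn\sigma=\sgn\mu\cdot\prod_{i=0}^N\sgn\pi_i .$$
\end{defn}

The monomials of $\cK_\sigma$ are squarefree and distinct, so $\cK_\sigma$ is a hypergraph of rank $3$. It is connected: each $q_j$ involves the whole head, the edges of the $i$-th sum meet every vertex of the $i$-th triple and join it to the preceding and following parts of the chain, and every tail vertex is reached by the last sum or by $T$.

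\begin{lemma}
\label{lem:chain_twisted}
The hypergraphs $\cK_\sigma$ form a twisted family.
\end{lemma}
\begin{proof}
Relabeling the $i$-th triple by $\alpha\in\Sym(3)$ replaces $(\pi_{i-1},\pi_i)$ with $(\pi_{i-1}\alpha^{-1},\alpha\pi_i)$, which preserves $\sgn\sigma$. Doing this for $i=N,\ldots,1$ in turn, we can make $\pi_1,\ldots,\pi_N$ trivial. Applying $g\in\GL_2(\F_3)$ to the head replaces $(\mu,\pi_0)$ with $(g\mu,\bar g\pi_0)$. So (T1) follows from Lemma \ref{lem:orbits}.

For (T2), we consider the three kinds of vertex $w$.
\begin{enumerate}
\item If $w\in\{a_i,b_i\}$, replace $\mu_i$ with the other available line. This only affects edges containing $w$.
\item If $w=x_{i,j}$, replace $\pi_i$ with $(k\,l)\pi_i$, where $\{j,k,l\}=\{1,2,3\}$. Since $w$ divides both $q_{i,k}$ and $q_{i,l}$, this only affects edges containing $w$.
\item If $w$ is in the tail, replace $\pi_N$ with $\pi_N\tau$, where $\tau$ is given below.
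$$
\begin{array}{c||c|c||c|c||c|c|c}
t & 2&2&3&3&4&4&4\\ \hline
w & y_1&y_2&y_2&y_1\text{ or }y_3&y_1&y_2&y_3\text{ or }y_4\\ \hline
\tau&(2\,3)&(1\,2)&(2\,3)&(1\,2)&(1\,3)&(2\,3)&(1\,2)
\end{array}
$$
After setting $w=0$, the form $T$ vanishes. The two forms $\ell_{N+1,j}$ exchanged by $\tau$ then either become equal, or become two variables that occur nowhere else. In the first case the two cards are equal, and in the second case exchanging these two vertices is an isomorphism between them.
\end{enumerate}
Each of these operations is a sign-reversing involution.
\end{proof}

\section{Main Theorem}
It remains to separate the principal eigenvalues in each twisted family. For parity systems, Lemma \ref{lem:compare} is all we need.

\begin{lemma}
\label{lem:system_rho}
For every parity system, $\rho(\cP_+)>\rho(\cP_-)$.
\end{lemma}
\begin{proof}
Suppose not. Then $\cH=\cP_{(1,\ldots,1,-1)}$ has the largest principal eigenvalue in the family. Let $\bv$ be a principal eigenvector of $\cH$. We show by induction on $i$ that every form $\ell_i$ of the system is positive at $\bv$. If this holds for the earlier forms, then $Q_i(\bv)>0$ by (P1). Let $\cG$ be obtained from $\cH$ by changing the $i$-th sign. Then $\cH-\cG=Q_i\ell_i$, and Lemma \ref{lem:compare} gives $\ell_i(\bv)>0$.

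By (P1), the last form $P$ of the system now satisfies $P(\bv)>0$. But $\cH-\cP_{(1,\ldots,1)}=-P$, which contradicts Lemma \ref{lem:compare}.
\end{proof}

For the hypergraphs $\cK_\sigma$, we need estimates for the principal eigenvector on the head that hold uniformly in $n$. In the next three lemmas, $\cH=\cK_\sigma$ has the standard marking, $\lambda=\rho(\cH)$, and $\bv$ is a principal eigenvector. The symbols $a_i,b_i,u_i,p_i,c_i,s_i$ stand for their values at $\bv$, and $U=u_0+u_1+u_2+u_3$.

Choose two distinct vertices, one occurring in $\ell_{1,1}$ and one in $\ell_{1,2}$. Together with the head, they form a set of $10$ vertices containing at least $12+8+8=28$ edges. Its indicator vector gives $\lambda\geq8.4$, by Remark \ref{rmk:PF}. We put
\begin{equation}
\label{eq:params}
\varepsilon=\frac1{4\lambda+6},\qquad\nu=2\lambda-1,\qquad\text{so that}\qquad\varepsilon\leq\frac1{39.6},\qquad0.39\leq\nu\varepsilon\leq0.5 .
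\end{equation}
Let $h_j\geq0$ be the value at $\bv$ of the linear form that multiplies $q_j$ in $\cH$, and let $h=h_1+h_2+h_3$. The partial derivatives of $\sum_jh_jq_j$ with respect to the $u_i$ are
$$\eta_0=h_1u_1+h_2u_2+h_3u_3,\qquad\eta_j=h_ju_0+h_ku_l+h_lu_k\quad\text{for }\{j,k,l\}=\{1,2,3\}.$$
Hence the eigenvalue equations on the head are
\begin{equation}
\label{eq:head}
\begin{aligned}
\lambda a_0^2&=b_0s_0+c_1+c_2+c_3+\eta_0, &\qquad \lambda b_0^2&=a_0s_0+\eta_0,\\
\lambda a_j^2&=b_js_j+c_0+c_{j-1}+\eta_j, &\qquad \lambda b_j^2&=a_js_j+c_{j+1}+\eta_j .
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:estimates}
The vector $\bv$ can be scaled so that $2h<\lambda$ and, for $0\leq i\leq3$ and $1\leq j\leq3$,
$$2\leq u_i\leq2.04,\qquad0.994\leq c_i\leq1.041,\qquad5.8\,\varepsilon\leq p_0\leq6.25\,\varepsilon,\qquad1.84\,\varepsilon\leq p_j\leq2.18\,\varepsilon .$$
\end{lemma}
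\begin{proof}
Let $\xi$ be the vector on the head with entries $1+3\varepsilon$, $1-3\varepsilon$, $1+\varepsilon$, $1-\varepsilon$ at $a_0,b_0,a_j,b_j$, respectively. At $\xi$, every $u_i$ equals $2$ and every $s_i$ equals $3+3\varepsilon$. Put $R_w=\lambda\xi_w^2-\partial_wA(\xi)$. Using $\lambda\varepsilon=\frac14-\frac32\varepsilon$, we find that $\lambda-\frac92-R_w$ equals
$$\tfrac34\varepsilon+\tfrac32\varepsilon^2,\qquad\tfrac34\varepsilon+\tfrac{45}2\varepsilon^2,\qquad\tfrac{11}4\varepsilon-\tfrac{23}2\varepsilon^2,\qquad\tfrac{11}4\varepsilon+\tfrac72\varepsilon^2$$
for $w=a_0,b_0,a_j,b_j$, respectively. All four numbers lie in $[0,3\varepsilon]$.

Scale $\bv$ so that the minimum of $v_w/\xi_w$ over the head is $1$, and let $\kappa$ be the maximum. Then $2h\leq\eta_i\leq2\kappa h$ for all $i$. At a vertex $w$ attaining the minimum, \eqref{eq:head} gives $\lambda\xi_w^2\geq\partial_wA(\xi)+2h$, so $2h\leq R_w\leq\lambda-\frac92$. At a vertex $w'$ attaining the maximum, it gives $\kappa^2\lambda\xi_{w'}^2\leq\kappa^2\partial_{w'}A(\xi)+2\kappa h$, so $\kappa R_{w'}\leq2h$. Therefore
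$$\kappa\leq\frac{\lambda-4.5}{\lambda-4.5-3\varepsilon}\leq\frac{3.9}{3.9-0.076}<1.02 .$$
This proves the bounds on $h$ and $u_i$. It also gives $1-9\varepsilon^2\leq c_i\leq\kappa^2$, and hence the bounds on $c_i$.

Subtracting the two equations in each row of \eqref{eq:head}, we obtain
$$(\lambda u_0+s_0)\,p_0=c_1+c_2+c_3,\qquad(\lambda u_j+s_j)\,p_j=c_0+c_{j-1}-c_{j+1}.$$
The right-hand sides lie in $[2.982,3.123]$ and $[0.947,1.088]$, respectively. Moreover,
$$1\leq2\varepsilon(\lambda u_i+s_i)\leq\kappa(1+6\varepsilon^2)<1.024 .$$
The bounds on $p_0$ and $p_j$ follow.
\end{proof}

We keep this scaling. It will be convenient to write
\begin{equation}
\label{eq:f}
2s_i=U-u_i+f_i,\qquad\text{where}\qquad f_0=p_1+p_2+p_3,\qquad f_j=p_0+p_{j+1}-p_{j-1}.
\end{equation}

\begin{lemma}
\label{lem:u0}
We have $u_0<u_j$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
Adding the two equations in a row of \eqref{eq:head} gives $\lambda(a_i^2+b_i^2)=u_is_i+C-c_i+2\eta_i$, where $C=c_0+c_1+c_2+c_3$. We multiply by $4$, and use \eqref{eq:f} and $4c_i=u_i^2-p_i^2$, to obtain
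\begin{equation}
\label{eq:u}
(2\lambda+3)u_i^2-2Uu_i-8\eta_i+\varphi_i=4C,\qquad\text{where }\ \varphi_i=\nu p_i^2-2u_if_i .
\end{equation}
By Lemma \ref{lem:estimates}, we have $5.46\,\varepsilon\leq f_i\leq6.59\,\varepsilon$, so $21.8\,\varepsilon\leq2u_if_i\leq26.9\,\varepsilon$ for every $i$. Let $\{j,k,l\}=\{1,2,3\}$. By \eqref{eq:params},
\begin{align*}
\varphi_0-\varphi_j&\geq0.39\,(5.8^2-2.18^2)\,\varepsilon-5.1\,\varepsilon>6\varepsilon,\\
|\varphi_l-\varphi_k|&\leq0.5\,(2.18^2-1.84^2)\,\varepsilon+5.1\,\varepsilon<6\varepsilon .
\end{align*}
Take the difference of \eqref{eq:u} for the indices $j$ and $0$, and for the indices $k$ and $l$. This gives
\begin{align*}
\alpha(u_j-u_0)+\gamma(u_k-u_l)&=\varphi_0-\varphi_j,\\
\gamma(u_j-u_0)+\beta(u_k-u_l)&=\varphi_l-\varphi_k,
\end{align*}
where
$$\alpha=(2\lambda+3)(u_0+u_j)-2U+8h_j,\qquad\beta=(2\lambda+3)(u_k+u_l)-2U+8h_j,\qquad\gamma=8(h_k-h_l).$$
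By Lemma \ref{lem:estimates}, both $\alpha$ and $\beta$ are at least $8\lambda-4.32>4\lambda>8h\geq|\gamma|$. Hence $\alpha\beta-\gamma^2>0$, and
$$(\alpha\beta-\gamma^2)(u_j-u_0)=\beta(\varphi_0-\varphi_j)-\gamma(\varphi_l-\varphi_k)>0,$$
as required.
\end{proof}

Let $\cH^*$ be obtained from $\cH$ by reversing the cyclic order in $A$, that is, by replacing each $s_j$ with $a_0+a_{j-1}+b_{j+1}$. The permutation $(a_1\,a_2)(b_1\,b_2)$ restores $A$, exchanges $q_1$ and $q_2$, and fixes $q_3$. So $\cH^*$ is isomorphic to a member of the family whose sign is opposite to that of $\cH$.

\begin{lemma}
\label{lem:mirror}
If $u_1>u_2>u_3$, then $\rho(\cH^*)>\rho(\cH)$.
\end{lemma}
\begin{proof}
Consider the polynomials
$$\Psi_+(\bx)=8\cH(\bx)-\frac{8\lambda}3\sum_wx_w^3,\qquad\Psi_-(\bx)=8\cH^*(\bx)-\frac{8\lambda}3\sum_wx_w^3 .$$
Both $\Psi_+$ and its gradient vanish at $\bv$. By Remark \ref{rmk:PF}, it is enough to find a nonnegative vector at which $\Psi_-$ is positive. We keep $u_0,\ldots,u_3$, $p_0$, and all coordinates outside the head at their values in $\bv$, and we replace $p=(p_1,p_2,p_3)$ with a variable $z\in\R^3$. We have the identities
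$$8c_is_i=(u_i^2-p_i^2)(U-u_i+f_i),\qquad\tfrac83(a_i^3+b_i^3)=\tfrac23u_i^3+2u_ip_i^2,$$
and the forms $q_j$ depend only on the $u_i$. So, up to a common additive constant, $\Psi_\pm$ becomes
$$\psi_\pm(z)=\sum_{j=1}^3\left((c\pm d_j)z_j-D_jz_j^2\right)\mp\Delta(z),$$
where
$$c=4c_0,\qquad d_j=u_{j-1}^2-u_{j+1}^2,\qquad D_j=\nu u_j+U+p_0,$$
$$\Delta(z)=\sum_jz_j^2(z_{j+1}-z_{j-1})=(z_1-z_2)(z_1-z_3)(z_2-z_3).$$
Our task is to find $p'\in\R^3$ with $|p'_j|\leq u_j$ and $\psi_-(p')>\psi_+(p)$. Lemma \ref{lem:estimates} and the identity $2\nu+8=1/\varepsilon$ give
\begin{equation}
\label{eq:cD}
3.97\leq c\leq4.17,\qquad|d_j|\leq0.17,\qquad1\leq\varepsilon D_j\leq1.03 .
\end{equation}
Completing the square, we write
$$\psi_\pm(z)=M_\pm-\sum_jD_j(z_j-g_j^\pm)^2\mp\Delta(z),\qquad g_j^\pm=\frac{c\pm d_j}{2D_j},\qquad M_\pm=\sum_j\frac{(c\pm d_j)^2}{4D_j}.$$
Let $\Lambda=u_1-u_3$ and $\delta=\min(u_1-u_2,\,u_2-u_3)>0$. Let $\tau$ be the transposition of two indices whose $u$-values differ by $\delta$.

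\textbf{Step 1: the main term.} Write $u=(u_1,u_2,u_3)$. We have $\Delta(u)=\delta(\Lambda-\delta)\Lambda\geq\delta\Lambda^2/2$, and $\sum_ju_j^3(u_{j+1}-u_{j-1})=(u_1+u_2+u_3)\Delta(u)$. Therefore
\begin{align*}
M_--M_+&=-c\sum_j\frac{d_j}{D_j}=\frac{c\nu}{D_1D_2D_3}\sum_ju_j^2D_j(u_{j+1}-u_{j-1})\\
&=\frac{c\nu\,\bigl(\nu(u_1+u_2+u_3)+U+p_0\bigr)}{D_1D_2D_3}\,\Delta(u)\\
&\geq\frac{6\cdot3.97\cdot0.39^2}{1.03^3}\,\varepsilon\,\Delta(u)>\frac32\,\varepsilon\delta\Lambda^2 &&\text{by \eqref{eq:params} and \eqref{eq:cD}.}
\end{align*}

\textbf{Step 2: the choice of $p'$.} For $z\in\R^3$, let $\osc z=\max_jz_j-\min_jz_j$ and $z^\tau=(z_{\tau(j)})_j$. Since $\partial_j\Delta(z)=(z_j-z_{j-1})^2-(z_j-z_{j+1})^2$, we have
\begin{equation}
\label{eq:grad}
|\partial_j\Delta(z)|\leq(\osc z)^2 .
\end{equation}
From $|u_j^2-u_k^2|\leq4.08\,|u_j-u_k|$, we get $|d_j-d_k|\leq8.16\,\Lambda$ and $|d_j+d_{\tau(j)}|\leq8.16\,\delta$. The numbers $c\pm d_j$ lie in $[0,4.4]$. For any $\theta,\theta'$ in this interval, \eqref{eq:params} and \eqref{eq:cD} give
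$$\left|\frac{\theta}{2D_j}-\frac{\theta'}{2D_k}\right|\leq\frac\varepsilon2\,|\theta-\theta'|+2.2\,\varepsilon^2\nu\,|u_j-u_k|\leq\frac\varepsilon2\,|\theta-\theta'|+1.1\,\varepsilon\,|u_j-u_k| .$$
It follows that
\begin{equation}
\label{eq:g}
\osc g^\pm\leq6\varepsilon\Lambda,\qquad|g_j^--g_{\tau(j)}^+|\leq6\varepsilon\delta .
\end{equation}
Now define
$$e=p-g^+,\qquad p'=g^-+e^\tau .$$
By \eqref{eq:g}, we have $|p'_j-p_{\tau(j)}|\leq6\varepsilon\delta$. In particular, $|p'_j|<2\leq u_j$.

\textbf{Step 3: the error terms.} Let $\omega=\osc p$, which is less than $1$ by Lemma \ref{lem:estimates}. Since $p$ is a critical point of $\psi_+$, we have $2D_je_j=-\partial_j\Delta(p)$. So $|e_j|\leq\varepsilon\omega^2/2\leq\varepsilon\omega/2$, by \eqref{eq:grad}. Thus $\omega\leq6\varepsilon\Lambda+\varepsilon\omega$, which yields
$$\osc p=\omega\leq7\varepsilon\Lambda\qquad\text{and}\qquad\osc p'\leq6\varepsilon\Lambda+\varepsilon\omega\leq7\varepsilon\Lambda .$$
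The function $\osc$ is convex, so it is at most $7\varepsilon\Lambda$ on the segment from $p^\tau$ to $p'$. By \eqref{eq:grad} and the Mean Value Theorem,
$$|\Delta(p')+\Delta(p)|=|\Delta(p')-\Delta(p^\tau)|\leq3\cdot6\varepsilon\delta\cdot(7\varepsilon\Lambda)^2=882\,\varepsilon^3\delta\Lambda^2 .$$
Also,
$$\Bigl|\sum_j(D_{\tau(j)}-D_j)e_j^2\Bigr|\leq2\nu\delta\,(\varepsilon\omega)^2\leq49\,\varepsilon^3\delta\Lambda^2 .$$
Combining these bounds with Step 1, we conclude that
\begin{align*}
\psi_-(p')-\psi_+(p)&=M_--M_+-\sum_j(D_{\tau(j)}-D_j)e_j^2+\Delta(p')+\Delta(p)\\
&\geq\left(\tfrac32-931\,\varepsilon^2\right)\varepsilon\delta\Lambda^2>0,
\end{align*}
because $\varepsilon^2<1/1500$.
\end{proof}

\begin{lemma}
\label{lem:chain_rho}
For every $n\geq10$, we have $\rho(\cK_+)\neq\rho(\cK_-)$.
\end{lemma}
\begin{proof}
Suppose that all members of the family have the same principal eigenvalue $\lambda$. Let $\cH$ be the member with the standard marking, with $\pi_1,\ldots,\pi_N$ trivial, and with
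$$\pi_0=\begin{cases}\mathrm{id}&\text{ if $N$ is odd,}\\(1\,3)&\text{ if $N$ is even.}\end{cases}$$
Let $\bv$ be a principal eigenvector of $\cH$. Lemma \ref{lem:compare} applies to $\cH$ and any $\cG$ isomorphic to a member of the family. All inequalities below refer to values at $\bv$.

First, we show that
\begin{equation}
\label{eq:tail}
\ell_{N+1,1}>\ell_{N+1,2}>\ell_{N+1,3}=0 .
\end{equation}
For $t=2$, this holds because $\bv$ is positive. For $t=3$, let $\cG$ be obtained by replacing the tail forms with $(y_1,\,y_2+y_3,\,0)$. For $t=4$, let $\cG$ be obtained by replacing $T$ with $y_2y_3y_4$. In both cases, exchanging $y_1$ and $y_2$ turns $\cG$ into a member of the family. For $t=3$, we have $\cH-\cG=y_3(q_{N,\pi_N(1)}-q_{N,\pi_N(2)})$. By the eigenvalue equations at $y_1$ and $y_2$, its value at $\bv$ is $\lambda y_3(y_1^2-y_2^2)$, so Lemma \ref{lem:compare} gives $y_1\geq y_2$. For $t=4$, we have $\cH-\cG=y_3y_4(y_1-y_2)$, so Lemma \ref{lem:compare} gives $y_1>y_2$. This proves \eqref{eq:tail}.

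Next, we move along the chain toward the head. Suppose that the sequence $(\ell_{i+1,j})_{j}$ is strictly monotone. For $\{j,k,l\}=\{1,2,3\}$, let $\cG$ be obtained from $\cH$ by replacing $\pi_i$ with $\pi_i\circ(j\,k)$. Then
$$\cH-\cG=(\ell_{i+1,j}-\ell_{i+1,k})\,(q_{i,\pi_i(j)}-q_{i,\pi_i(k)}),$$
and the second factor equals
$$
\begin{cases}
-x_{i,l}\,(x_{i,j}-x_{i,k})&\text{ if }i\geq1,\\
-(u_{\pi_0(l)}-u_0)\,(u_{\pi_0(j)}-u_{\pi_0(k)})&\text{ if }i=0 .
\end{cases}
$$
Here $x_{i,l}>0$, and $u_{\pi_0(l)}-u_0>0$ by Lemma \ref{lem:u0}. We apply the strict form of Lemma \ref{lem:compare}, with the last displayed factor as the linear form. It shows that $(x_{i,j})_j$ for $i\geq1$, or $(u_{\pi_0(j)})_j$ for $i=0$, is strictly monotone in the direction opposite to that of $(\ell_{i+1,j})_j$.

Starting from \eqref{eq:tail}, the direction is reversed $N+1$ times. By the choice of $\pi_0$, we arrive at $u_1>u_2>u_3$. Lemma \ref{lem:mirror} now gives $\rho(\cH^*)>\lambda$. This is a contradiction, since $\cH^*$ is isomorphic to a member of the family.
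\end{proof}

\begin{theorem}
\label{thm:main}
For every $m\geq3$ and every $n\geq m+2$, there are two connected hypomorphic hypergraphs of rank $m$ on $n$ vertices whose principal eigenvalues are different.
\end{theorem}
\begin{proof}
If $m\geq4$, or if $m=3$ and $n\leq9$, take $\cP_+$ and $\cP_-$ for the parity system of Lemma \ref{lem:system_exists}. They are hypomorphic by Lemmas \ref{lem:deck} and \ref{lem:system_twisted}, and their principal eigenvalues differ by Lemma \ref{lem:system_rho}. If $m=3$ and $n\geq10$, take $\cK_+$ and $\cK_-$. They are hypomorphic by Lemmas \ref{lem:deck} and \ref{lem:chain_twisted}, and their principal eigenvalues differ by Lemma \ref{lem:chain_rho}.
\end{proof}

\begin{corollary}
\label{cor:main}
Let $n>m\geq3$. For the class of hypergraphs of rank $m$ on $n$ vertices, the following are equivalent:
\begin{enumerate}
\item[i.] The deck always determines the hypergraph up to isomorphism.
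\item[ii.] The polynomial deck always determines the characteristic polynomial.
\item[iii.] The deck always determines the spectral radius.
\item[iv.] $n=m+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The deck determines the polynomial deck, and the characteristic polynomial determines the spectral radius. So each of (i) and (ii) implies (iii). By Theorem \ref{thm:main}, (iii) implies (iv). Finally, let $n=m+1$. Every edge is then the complement of one vertex, so the hypergraph is determined up to isomorphism by its number of edges. Each card is either a single edge, with spectral radius $1$, or has no edges and has spectral radius $0$. The number of edges is the number of cards of the first kind, so it can be read from the polynomial deck. Hence (iv) implies (i) and (ii).
\end{proof}

\end{document}
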